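\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand{\hh}{\mathcal{H}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\rr}{\mathcal{R}}
\newcommand{\xx}{\mathcal{X}}
\newcommand{\ii}{\mathcal{I}}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\elle}[1]{\mathcal{L}(#1)}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\no}[1]{\|#1\|}
\newcommand{\de}{\,\mathrm{d}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Types of extremal covariant POVMs]{Extremal covariant positive operator valued measures: the possible ranks and stabilizer representations}
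\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any unitary representation of a second countable locally compact group $G$ and any compact subgroup $H$, we determine which representations of $H$ occur in the minimal dilations of extremal covariant positive operator valued measures on $G/H$. The same numerical condition describes the closure of the set of extreme points.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

A quantum observable with a symmetry is described by a covariant normalized positive operator valued measure (POVM). The covariant POVMs form a convex set. Its extreme points are the observables that cannot be produced by randomizing between other covariant observables, and optimization problems are usually reduced to them.

Let $U$ be a unitary representation of a group $G$, and let the outcome space be $G/H$. The minimal dilation of a $U$-covariant POVM is induced from a representation $\sigma$ of $H$. We call $\sigma$ the \emph{type} of the POVM; its dimension is the \emph{rank}. For compact $G$ and arbitrary $U$, Carmeli, Heinosaari, Pellonp\"a\"a and Toigo \cite[Theorem~2]{CHPT} showed that extremality amounts to the injectivity of a linear map on the commutant of $\sigma$. The finite dimensional case had been treated in \cite{Dariano,ChDa}. Criteria of this kind were later obtained for type~I groups \cite{HoPe}, for abelian groups \cite{HaPe11}, and for general covariant kernels \cite{HaPe17}.

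These criteria test one POVM at a time, and they do not say for which types the test can be passed. The following is known about that question. Denote by $m_\pi$ and $r_\eta$ the multiplicities of the irreducible representations in $U$ and in $\sigma$. Chiribella and D'Ariano \cite[Corollary~2]{ChDa} found the necessary condition
\begin{equation}\label{CD}
\sum\nolimits_\eta r_\eta^2\le\sum\nolimits_\pi m_\pi^2 .
\end{equation}
The types of rank one are determined in \cite{CHPT}. All ranks are known for correlation matrices \cite{Loewy,KiPe}, which is the multiplicity free abelian case, and for states with one prescribed marginal \cite{LPW}, which is the case of a single $\pi$ and a single $\eta$. The analogous rank problem without symmetry is studied in \cite{HaPe18,Schmidt}.

Here we answer the question in the whole setting of \cite{CHPT}, and more generally whenever $G$ is locally compact and second countable and $H$ is compact. The group need not be unimodular or of type~I, and multiplicities may be infinite. The bound \eqref{CD} is not sufficient. It becomes sufficient when it is also imposed on a family of smaller multiplicity vectors, which is computed by an integer recursion (Theorem~\ref{th:main}). A covariant POVM is a limit of extremal ones exactly when its type obeys these inequalities (Theorem~\ref{th:closure}). For noncompact $H$, Theorem~\ref{th:main} still covers all types that are direct sums of irreducibles, and in particular all finite ranks. We do not treat the remaining types of a noncompact stabilizer.

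The paper is arranged as follows. Section~\ref{Basic} recalls dilations and the known extremality criterion. Section~\ref{Structure} isolates a finite dimensional problem and solves it by adapting a dimension count of Schofield \cite{Schofield}. The main results are in Section~\ref{Extremal}. There we also reduce the condition to two explicit inequalities when $\sigma$ is isotypic, which gives all ranks of extremals when $G$ acts on itself. Finally we show that the general problem contains Horn's problem, so a recursive answer is to be expected.

\section{Basic definitions}\label{Basic}

Hilbert spaces are complex and separable, and $\elle{\hh}$ is the algebra of bounded operators on $\hh$. We fix a second countable locally compact Hausdorff group $G$, a closed subgroup $H$, and a strongly continuous unitary representation $U$ of $G$ on $\hh\neq0$, with commutant $U(G)'$. A POVM $\E$ on the Borel sets of $\Omega=G/H$ is \emph{covariant} if $U(g)\E(X)U(g)^*=\E(gX)$ for all $g$ and $X$. The word \emph{extremal} always refers to the convex set of covariant POVMs.

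For a unitary representation $\sigma$ of $H$ on $\kk_\sigma$, let $\lambda^\sigma$ be the induced representation, $\hh^\sigma$ its space and $\P^\sigma$ the canonical projection valued measure. An operator $B\in\mm:=\sigma(H)'$ acts pointwise on $\hh^\sigma$, and we write $\hat B$ for the resulting operator. By Mackey's theorem, $B\mapsto\hat B$ is an isomorphism of $\mm$ onto the joint commutant of $\lambda^\sigma$ and $\P^\sigma$ \cite[Chapter~6]{Folland}.

Let $\xx(\sigma)$ be the Banach space of bounded operators $\hh\to\hh^\sigma$ intertwining $U$ with $\lambda^\sigma$. Let $\ii(\sigma)$ be the set of isometries in $\xx(\sigma)$, with the strong operator topology. Each $W\in\ii(\sigma)$ gives a covariant POVM
$$
\E_W(X)=W^*\P^\sigma(X)W .
$$
We call $W$ \emph{minimal} if the vectors $\P^\sigma(X)Wv$ are total in $\hh^\sigma$. Every covariant POVM equals $\E_W$ for a minimal $W$, and it determines $\sigma$ up to equivalence \cite{Cattaneo}.

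\begin{definition}
This $\sigma$ is the \emph{type} of the POVM. An \emph{extremal type} is the type of some extremal covariant POVM.
\end{definition}

For $W\in\xx(\sigma)$ put
$$
\Phi_W:\mm\to U(G)',\qquad \Phi_W(B)=W^*\hat BW .
$$
The next lemma is the criterion of \cite{CHPT,HaPe17}, which goes back to Arveson \cite{Arveson}.

\begin{lemma}\label{lem:crit}
Let $W\in\ii(\sigma)$. Then $\Phi_W$ is injective if and only if $W$ is minimal and $\E_W$ is extremal.
\end{lemma}

\begin{proof}
The projection onto the orthogonal complement of the vectors $\P^\sigma(X)Wv$ has the form $\hat Q$, and $\Phi_W(Q)=0$. So injectivity implies minimality.

Let $W$ be minimal. By Arveson's Radon--Nikodym theorem, the formula $\E'(X)=W^*D\P^\sigma(X)W$ is an affine bijection between the operators $0\le D\le 2I$ commuting with $\P^\sigma$ and the positive operator measures $\E'\le2\E_W$. By uniqueness of $D$, the measure $\E'$ is covariant exactly when $D$ commutes with $\lambda^\sigma$, that is, $D=I+\hat B$ with $B\in\mm$. It is then normalized exactly when $\Phi_W(B)=0$. Since $\ker\Phi_W$ is spanned by its selfadjoint contractions, the claim follows.
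\end{proof}

\begin{remark}
For compact $G$, the type is the representation $\tilde U$ of \cite{CHPT}. Indeed, let $W$ be minimal and put $\gamma_\pi v=(Wv_\pi)(e)$, where $v_\pi$ is the $\pi$-isotypic component of $v$. The operators $\gamma_\pi$ intertwine $U|_H$ with $\sigma$, their ranges are total, and the kernel of $\E_W$ is $K(\rho,\pi)=\gamma_\rho^*\gamma_\pi$. Thus $\kk_\sigma$ is identified with the reproducing kernel Hilbert space of $K$.
\end{remark}

From now on $\sigma$ is assumed to be \emph{discrete}, meaning that
$$
\sigma=\bigoplus\nolimits_{\eta\in\hat H}\eta\otimes I_{R_\eta},\qquad r_\eta=\dim R_\eta\in\{0,1,\dots,\infty\}.
$$
This is no restriction if $H$ is compact or $\dim\sigma<\infty$. We then have $\hh^\sigma=\bigoplus_\eta\hh^\eta\otimes R_\eta$. The elements of $\mm$ are the bounded families $B=(B_\eta)$ with $B_\eta\in\elle{R_\eta}$, and $\hat B=\bigoplus_\eta I\otimes B_\eta$.

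\section{Structure of the extremality condition}\label{Structure}

\subsection{Preliminaries and notations}

Let $r=(r_\eta)$ and $m=(m_\pi)$ be finite families of nonnegative integers, and let $N=(N_{\pi\eta})$ be a matrix of nonnegative integers. We write $|r|^2=\sum_\eta r_\eta^2$ and $x_+=\max(x,0)$. Inequalities between vectors are componentwise.

Draw $N_{\pi\eta}$ arrows from $\eta$ to $\pi$, and denote the ends of an arrow $a$ by $\eta(a)$ and $\pi(a)$. Let $\rr$ be the space of families $V=(V_a)$ of linear maps $V_a:\C^{r_{\eta(a)}}\to\C^{m_{\pi(a)}}$. For $V,V'\in\rr$ define
$$
\Psi_{V,V'}:\bigoplus_\eta M_{r_\eta}\to\bigoplus_\pi M_{m_\pi},\qquad
\Psi_{V,V'}(B)_\pi=\sum_{\pi(a)=\pi}V_aB_{\eta(a)}(V'_a)^T .
$$
The \emph{defect} is
$$
\delta(r,m)=\min_{V,V'}\dim\ker\Psi_{V,V'}=\min_V\dim\ker\Psi_{V,\bar V}.
$$
The first minimum is attained on a Zariski open set. The two minima agree because a nonzero polynomial in $(V,V')$ cannot vanish at all points $(V,\bar V)$. By restriction to corners, $\delta(r,m)=0$ implies $\delta(r',m)=0$ for all $r'\le r$.

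We shall also meet entries $N_{\pi\eta}=\infty$. Such an entry is to be replaced by any integer not smaller than $\max(2,m_\pi r_\eta)$. Every completely positive map $M_{r_\eta}\to M_{m_\pi}$ can be written with $m_\pi r_\eta$ Kraus operators \cite{Choi}. Hence neither the set of maps $\Psi_{V,\bar V}$ nor the defect depends on the choice.

\begin{definition}
We write $(k,l)\prec(r,m)$ if for every $V\in\rr$ there are subspaces $X_\eta\subseteq\C^{r_\eta}$ and $Y_\pi\subseteq\C^{m_\pi}$, of dimensions $k_\eta$ and $l_\pi$, such that $V_aX_{\eta(a)}\subseteq Y_{\pi(a)}$ for all $a$.
\end{definition}

Since Grassmannians are projective, the $V$ admitting such subspaces form a Zariski closed set. It is therefore enough to find the subspaces for a Zariski dense set of $V$.

The relation $\prec$ can be computed from the integers alone. Clearly $(r,m)\prec(r,m)$. For any other pair with $0\le(k,l)\le(r,m)$, Schofield \cite[Theorems~3.3 and~5.4]{Schofield} proved that $(k,l)\prec(r,m)$ if and only if
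\begin{equation}\label{recursion}
k'\cdot(r-k)+l'\cdot(m-l)\ge (m-l)\cdot Nk'\quad\text{for all }(k',l')\prec(k,l).
\end{equation}

\subsection{Computation of the defect}

Put
$$
f(k,l)=\sum\nolimits_\eta k_\eta(2r_\eta-k_\eta)-\sum\nolimits_\pi l_\pi(2m_\pi-l_\pi).
$$
In the following proof we examine the rank of a general solution, as Schofield does for homomorphisms of quiver representations. The additional ingredient is the symmetry between $V$ and $V'$, which gives \eqref{half}.

\begin{theorem}\label{th:defect}
We have
$$
\delta(r,m)=\max_{(k,l)\prec(r,m)}\bigl(|k|^2-|l|^2\bigr)=\max_{(k,l)\prec(r,m)}f(k,l).
$$
The last maximum is attained at a pair of integer vectors satisfying
\begin{equation}\label{half}
l_\pi=\min\bigl(m_\pi,\tfrac12(Nk)_\pi\bigr)\quad\text{for all }\pi.
\end{equation}
\end{theorem}

\begin{proof}
Write $\delta=\delta(r,m)$, and let $\mathcal O\subseteq\rr^2$ be the open set on which the kernel has dimension $\delta$.

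Suppose $(k,l)\prec(r,m)$. Choose subspaces $X,Y$ for $V$ and $X',Y'$ for $V'$. If matrices are viewed as tensors, then $\Psi_{V,V'}=\sum_aV_a\otimes V'_a$. It maps $\bigoplus X_\eta\otimes X'_\eta$ into $\bigoplus Y_\pi\otimes Y'_\pi$, so $\delta\ge|k|^2-|l|^2$. It also maps
$$
\bigoplus(X_\eta\otimes\C^{r_\eta}+\C^{r_\eta}\otimes X'_\eta)\quad\text{into}\quad
\bigoplus(Y_\pi\otimes\C^{m_\pi}+\C^{m_\pi}\otimes Y'_\pi),
$$
so $\delta\ge f(k,l)$.

For the opposite inequalities consider
$$
Z=\{(V,V',B)\mid (V,V')\in\mathcal O,\ \Psi_{V,V'}(B)=0\}.
$$
This is a vector bundle over $\mathcal O$, hence irreducible of dimension $2\dim\rr+\delta$. The functions
$$
\rank B_\eta,\qquad \dim\sum_{\pi(a)=\pi}V_a\ran B_{\eta(a)},\qquad \dim\sum_{\pi(a)=\pi}V'_a\ran B^T_{\eta(a)}
$$
all take their maximal values $k_\eta$, $l_\pi$, $l'_\pi$ on a dense open subset $Z_0$ of $Z$. The involution $(V,V',B)\mapsto(V',V,B^T)$ preserves $Z$, so $l=l'$. The $V$ occurring in $Z_0$ are dense in $\rr$, so $(k,l)\prec(r,m)$.

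Fix a point of $Z_0$ and an index $\pi$. Let $\mathbf V$ and $\mathbf V'$ be the rows of blocks $V_a$ and $V'_a$ with $\pi(a)=\pi$. The block diagonal matrix $\bigoplus_{\pi(a)=\pi}B_{\eta(a)}$ has rank $n=(Nk)_\pi$. Write it as $PQ^T$, where $P$ and $Q$ each have $n$ independent columns. The $m_\pi\times n$ matrices $C=\mathbf VP$ and $C'=\mathbf V'Q$ have rank $l_\pi$, and the equation at $\pi$ reads $C(C')^T=0$. Hence $2l_\pi\le n$.

Suppose that both $l_\pi<m_\pi$ and $2l_\pi<n$. Then there are a column $x\notin\ran C$ and a row $y$ outside the row space of $C$ with $y(C')^T=0$. Since $P$ has a left inverse, a small change of $\mathbf V$ turns $C$ into $C+\varepsilon xy$. The new point still lies in $Z$, and $C+\varepsilon xy$ has rank $l_\pi+1$. This contradicts the maximality of $l_\pi$ and proves \eqref{half}.

Now count dimensions. The families $B$ of ranks $k$ form a variety of dimension $\sum k_\eta(2r_\eta-k_\eta)$. For fixed $B$ and $\pi$, the linear map $(\mathbf V,\mathbf V')\mapsto(C,C')$ is onto. Choose first $C$ of rank $l_\pi$, and then $C'$ of rank $l_\pi$ with rows in $\ker C$. This shows that the allowed pairs have codimension
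$$
2m_\pi n-l_\pi(m_\pi+n-l_\pi)-l_\pi(m_\pi+n-2l_\pi).
$$
This number equals $l_\pi(2m_\pi-l_\pi)$ both when $l_\pi=m_\pi$ and when $n=2l_\pi$. Different $\pi$ involve different arrows, so $\dim Z_0\le2\dim\rr+f(k,l)$. Therefore $\delta=f(k,l)$.

Finally, the transpose of $\Psi_{V,V'}$ is the map of the same kind built from the matrices $V_a^T$ and $(V'_a)^T$, with all arrows reversed. Its defect is $\delta-|r|^2+|m|^2$. By passing to annihilators, the pairs related by $\prec$ to $(m,r)$ in the reversed problem are the $(m-l,r-k)$ with $(k,l)\prec(r,m)$. The formula just proved gives one such pair with
$$
\delta-|r|^2+|m|^2=(|m|^2-|l|^2)-(|r|^2-|k|^2).
$$
For this pair $\delta=|k|^2-|l|^2$.
\end{proof}

\subsection{The finite part of a representation}

We return to the group $G$. For an irreducible representation $\pi$ of $G$ on $\hh_\pi$, let $m_\pi$ and $N_{\pi\eta}$ be its multiplicities as a subrepresentation of $U$ and of $\lambda^\eta$, respectively.

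For $\eta\in\hat H$, let $z_\eta$ be the projection onto the closed span of the ranges of the operators $x^*$, $x\in\xx(\eta)$. This subspace is invariant under $U(G)$ and $U(G)'$, so $z_\eta$ lies in the center of $U(G)'$.

\begin{definition}
The class $\eta\in\hat H$ is \emph{$U$-finite} if $\dim z_\eta U(G)'<\infty$.
\end{definition}

For a finite set $A$ of $U$-finite classes put $z_A=\bigvee_{\eta\in A}z_\eta$ and
$$
\partial A=\{\pi\mid m_\pi>0\text{ and }N_{\pi\eta}>0\text{ for some }\eta\in A\}.
$$
The algebra $z_AU(G)'$ is finite dimensional. Thus $\partial A$ is finite, the multiplicities $m_\pi$ with $\pi\in\partial A$ are finite, and
$$
z_A\hh=\bigoplus_{\pi\in\partial A}\hh_\pi\otimes\C^{m_\pi},\qquad z_AU(G)'=\bigoplus_{\pi\in\partial A}M_{m_\pi}.
$$
We write $r_A=(r_\eta)_{\eta\in A}$, $m_A=(m_\pi)_{\pi\in\partial A}$ and $\mm_A=\bigoplus_{\eta\in A}\elle{R_\eta}$.

\begin{remark}
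Let $G$ be compact. By Frobenius reciprocity, $N_{\pi\eta}$ is the multiplicity of $\eta$ in $\pi|_H$. So $\eta$ is $U$-finite exactly when its multiplicity $\sum_\pi N_{\pi\eta}m_\pi$ in $U|_H$ is finite. Also, $U$ is contained in $\lambda^\sigma$ exactly when $m\le Nr$.
\end{remark}

\begin{lemma}\label{lem:finite}
For $W\in\xx(\sigma)$, the map $\Phi_W$ sends $\mm_A$ into $z_AU(G)'$. If $r_A$ is finite, the restrictions $\Phi_W|_{\mm_A}$ are exactly the maps $\Psi_{V,\bar V}$ for the data $(r_A,m_A)$. Each of them comes from an intertwiner with $W=Wz_A$.
\end{lemma}

\begin{proof}
Let $\eta\in A$. The component of $W$ in $\hh^\eta\otimes R_\eta$ vanishes on $(I-z_A)\hh$. Choose $N_{\pi\eta}$ isometric intertwiners $J_a:\hh_\pi\to\hh^\eta$ whose ranges are orthogonal and span the $\pi$-isotypic subspace. By Schur's lemma, the component acts on $\hh_\pi\otimes\C^{m_\pi}$ as
\begin{equation}\label{component}
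\sum\nolimits_aJ_a\otimes V_a^*,\qquad V_a:R_\eta\to\C^{m_\pi}.
\end{equation}
Hence $\Phi_W(B)_\pi=\sum_{\pi(a)=\pi}V_aB_{\eta(a)}V_a^*$ for $B\in\mm_A$. An infinite sum can be replaced by a finite one, as explained above. Conversely, any $V\in\rr$ defines an intertwiner by \eqref{component}.
\end{proof}

\section{Extremal covariant POVMs}\label{Extremal}

\subsection{Characterization of extremal types}

\begin{definition}
The discrete representation $\sigma$ is \emph{admissible} if, for every finite set $A$ of $U$-finite classes, the vector $r_A$ is finite and
$$
\sum_{\eta\in A}k_\eta^2\le\sum_{\pi\in\partial A}l_\pi^2\qquad\text{for all }(k,l)\prec(r_A,m_A).
$$
\end{definition}

For each $A$ this is a finite list of inequalities, generated by \eqref{recursion}. By Theorem~\ref{th:defect}, the list is equivalent to $\delta(r_A,m_A)=0$.

\begin{theorem}\label{th:main}
A discrete representation $\sigma$ of $H$ is an extremal type if and only if $U$ is contained in $\lambda^\sigma$ and $\sigma$ is admissible. In that case, the minimal $W$ for which $\E_W$ is extremal form a dense $G_\delta$ subset of $\ii(\sigma)$.
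\end{theorem}

\begin{proof}
If $\sigma$ is an extremal type, Lemma~\ref{lem:crit} gives $W\in\ii(\sigma)$ with $\Phi_W$ injective. By Lemma~\ref{lem:finite}, each $\mm_A$ is then finite dimensional and $\delta(r_A,m_A)=0$.

Conversely, let $\sigma$ be admissible and let $W_1\in\ii(\sigma)$ be arbitrary. Choose orthonormal bases of the spaces $R_\eta$, and enumerate the corresponding minimal projections of $\mm$ as $q_1,q_2,\dots$, adding zeros if there are finitely many. Put $p_n=q_1+\dots+q_n$.

\emph{Step 1. For each $n$, some $W\in\xx(\sigma)$ makes $\Phi_W$ injective on $p_n\mm p_n$.}
We have $p_n\mm p_n=\bigoplus_{\eta\in A\cup F}\elle{R'_\eta}$. Here $A$ is a finite set of $U$-finite classes, $F$ is a finite set of classes that are not $U$-finite, and the subspaces $R'_\eta\subseteq R_\eta$ are finite dimensional. Lemma~\ref{lem:finite} gives $W_A=W_Az_A$ with $\Phi_{W_A}$ injective on $\mm_A$.

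For $\eta\in F$, choose finitely many vectors $v_{\eta j}\in R'_\eta$ such that the numbers $\ip{v_{\eta j}}{B_\eta v_{\eta j}}$ determine $B_\eta\in\elle{R'_\eta}$. There are mutually orthogonal nonzero projections $e_{\eta j}\le z_\eta(I-z_A)$ in $U(G)'$. To see this, consider the finite Boolean algebra generated by $z_A$ and the $z_\eta$, $\eta\in F$. Each $z_\eta(I-z_A)$ dominates an atom $z$ for which $zU(G)'$ is infinite dimensional. Such a von Neumann algebra contains infinitely many mutually orthogonal nonzero projections.

By the definition of $z_\eta$, there are nonzero $x_{\eta j}\in\xx(\eta)$ with $x_{\eta j}=x_{\eta j}e_{\eta j}$. Set
$$
Wv=W_Av+\sum\nolimits_{\eta,j}x_{\eta j}v\otimes v_{\eta j}.
$$
Then
$$
z_A\Phi_W(B)z_A=\Phi_{W_A}(B),\qquad
e_{\eta j}\Phi_W(B)e_{\eta j}=\ip{v_{\eta j}}{B_\eta v_{\eta j}}\,x_{\eta j}^*x_{\eta j}.
$$
If $B\in p_n\mm p_n$ and $\Phi_W(B)=0$, the second identity gives $B\in\mm_A$, and the first then gives $B=0$.

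\emph{Step 2. One intertwiner serves for all $n$.}
The set of $W$ as in Step~1 is norm open in $\xx(\sigma)$. It is also dense: along any real line through one of its points, a suitable maximal minor of $\Phi_W|_{p_n\mm p_n}$ is a nonzero polynomial. Let $0<\varepsilon<1$. By Baire's theorem there is $W_0\in\xx(\sigma)$ with $\no{W_0-W_1}<\varepsilon$ such that, for suitable constants $C_n$,
\begin{equation}\label{Cn}
\no{B}\le C_n\no{\Phi_{W_0}(B)}\qquad\text{for all }n\text{ and }B\in p_n\mm p_n .
\end{equation}
Note that $W_0$ is an injective operator.

\emph{Step 3. Rescaling.}
Choose $1\ge t_1\ge t_2\ge\dots>0$ with $C_nt_{n+1}\to0$, and put $T=\sum_nt_nq_n$. The intertwiner $S=\hat TW_0$ is injective, so its polar decomposition is $S=W|S|$ with $W\in\ii(\sigma)$.

Suppose $\Phi_W(B)=0$ and put $B'=TBT$. Then $\Phi_{W_0}(B')=|S|\Phi_W(B)|S|=0$. Moreover $\no{B'-p_nB'p_n}\le2t_{n+1}\no B$. By \eqref{Cn},
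$$
\no{p_nB'p_n}\le2C_nt_{n+1}\no{W_0}^2\no B\to0 .
$$
Hence $B'=0$. As $T$ is selfadjoint and injective, $B=0$. By Lemma~\ref{lem:crit}, $\E_W$ is extremal of type $\sigma$.

\emph{Step 4. Genericity.}
For $j\ge2$, carry out Steps 2 and~3 with $\varepsilon=1/j$ and $t_1=\dots=t_j=1$. Denote the results by $S^{(j)}$ and $W^{(j)}$. The sequence $S^{(j)}$ is bounded, and $S^{(j)}\to W_1$ and $(S^{(j)})^*\to W_1^*$ strongly. Hence $|S^{(j)}|\to I$ strongly. Since $W^{(j)}-S^{(j)}=W^{(j)}(I-|S^{(j)}|)$, we get $W^{(j)}\to W_1$ strongly. This proves density.

The $W\in\ii(\sigma)$ with $\Phi_W$ not injective form the union over $n$ of the sets
$$
\{W\mid \Phi_W(B)=0\text{ for some }B\text{ with }\no B\le1,\ \no{p_nBp_n}\ge1/n\}.
$$
These sets are closed. Indeed, the unit ball of $\mm$ is weakly compact, $\no{p_nBp_n}$ is weakly continuous, and $\ip{Ww}{\hat BWv}$ is jointly continuous in $W$ and in $B$ from that ball.
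\end{proof}

\subsection{The closure of the set of extreme points}

In this subsection $H$ is compact, so that every type is discrete. We give the covariant POVMs the topology in which $\E_j\to\E$ means $\int\varphi\de\E_j\to\int\varphi\de\E$ weakly for all $\varphi\in C_c(\Omega)$. It is metrizable, and for compact $G$ it is the topology used in \cite{CHPT}.

\begin{theorem}\label{th:closure}
Let $H$ be compact. A covariant POVM is a limit of extremal covariant POVMs if and only if its type is admissible. The approximating POVMs can then be chosen of the same type.
\end{theorem}

\begin{proof}
The map $W\mapsto\E_W$ is continuous, so sufficiency and the last claim follow from Theorem~\ref{th:main}.

For necessity, we first show that $r_\eta$ is a lower semicontinuous function of $\E$. Let $\E=\E_W$ with $W$ minimal. Realize $\hh^\sigma$ as the space of $F\in L^2(G;\kk_\sigma)$ with $F(gh)=\sigma(h)^{-1}F(g)$. For $\phi\in C_c(G)$ and $v\in\hh$ put
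$$
\xi(\phi,v)=\int_G\phi(g)(Wv)(g)\de g .
$$
These vectors are total in $\kk_\sigma$, by minimality. Since $\sigma(h)\xi(\phi,v)=\xi(\phi(\cdot\,h),v)$, the $\eta$-isotypic component of $\xi(\phi,v)$ is $\xi(\phi_\eta,v)$, for a function $\phi_\eta\in C_c(G)$ that does not depend on $\E$. Thus $r_\eta\dim\eta$ is the supremum of the ranks of the finite Gram matrices of the vectors $\xi(\phi_\eta,v)$.

Let $\Delta$ be the modular function of $G$. A change of variables gives
$$
\ip{\xi(\psi,w)}{\xi(\phi,v)}=\int_G\Bigl\langle U(s)^{-1}w\Bigm|\Bigl(\int\varphi_s\de\E\Bigr)v\Bigr\rangle\de s,
$$
where $\varphi_s\in C_c(\Omega)$ is the average over $H$ of $g\mapsto\Delta(g)\overline{\psi(sg)}\phi(g)$. The functions $\varphi_s$ are uniformly bounded and vanish for $s$ outside a compact set. By dominated convergence the Gram matrices are continuous in $\E$, and the semicontinuity follows.

Now let $\E$ be the limit of extremal POVMs with multiplicities $r^{(j)}$. Take a finite set $A$ of $U$-finite classes and a finite vector $r'\le r_A$. For large $j$ we have $r'\le r^{(j)}_A$, so $\delta(r',m_A)=0$ by Theorem~\ref{th:main}. In particular $|r'|^2\le|m_A|^2$. Hence $r_A$ is finite, and we may take $r'=r_A$.
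\end{proof}

\begin{corollary}
Let $G$ be compact, and let $\Sigma$ be the set of classes with finite nonzero multiplicity in $U|_H$. The extremal covariant POVMs are dense in the set of all covariant POVMs if and only if both of the following hold:
\begin{itemize}
\item[(i)] each $\eta\in\Sigma$ occurs in only one class $\pi$ with $m_\pi>0$, and it occurs there once;
\item[(ii)] distinct elements of $\Sigma$ occur in distinct classes $\pi$.
\end{itemize}
In particular, they are dense if $H=\{e\}$ and $\dim\hh=\infty$.
\end{corollary}

\begin{proof}
Let $\mu$ be the invariant probability measure on $\Omega$. The POVM $X\mapsto\mu(X)I$ has the minimal dilation $(Wv)(g)=U(g)^{-1}v$, so its type is $U|_H$ and $r_\eta=\sum_\pi N_{\pi\eta}m_\pi$. If this type is admissible, then $|r_A|^2\le|m_A|^2$ for one-point sets $A$ gives (i). The same inequality for two-point sets then gives (ii).

Conversely, assume (i) and (ii). If $W$ is minimal and $\eta$ is $U$-finite, the ranges of the $V_a^*$ in \eqref{component} span $R_\eta$. So $r_\eta=0$ if $\eta\notin\Sigma$, and otherwise $r_\eta\le m_\pi$ for the class $\pi$ in (i). No two arrows share an end, and choosing all $V_a$ injective shows that the defects vanish. Hence the type of every covariant POVM is admissible.
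\end{proof}

\subsection{Ranks of extremals}

The subgroup $H$ is again arbitrary. Relation \eqref{half} lets us remove the recursion in two cases. In the first, $\sigma$ is the sum of $r$ copies of a single $\eta\in\hat H$. When $H=\{e\}$, every type has this form and $r$ is the rank.

Write $N_\pi=N_{\pi\eta}$ and $D=\dim U(G)'$. If $D<\infty$, then $D=\sum_\pi m_\pi^2$. In that case list the constituents of $U$ with $N_\pi=1$ as $\pi_1,\pi_2,\dots$, so that their multiplicities satisfy $a_1\ge a_2\ge\cdots$. If there are fewer than three, add dummy indices with $N_\pi=1$ and $m_\pi=0$.

\begin{theorem}\label{th:rank}
Let $\sigma$ be the sum of $r\in\{1,2,\dots,\infty\}$ copies of $\eta$, and suppose that $U$ is contained in $\lambda^\sigma$. If $D=\infty$, then $\sigma$ is an extremal type. If $D<\infty$, then $\sigma$ is an extremal type if and only if $r<\infty$,
\begin{equation}\label{R1}
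r^2+\sum_{\pi\ne\pi_1}\bigl(m_\pi-N_\pi(r-a_1)\bigr)_+^2\le D,
\end{equation}
and, in case $a_2+a_3>r$,
\begin{equation}\label{R2}
(2r-a_1-a_2-a_3)_+^2\le D-a_1^2-a_2^2-a_3^2 .
\end{equation}
\end{theorem}

\begin{proof}
The containment gives $z_\eta=I$, so $\eta$ is $U$-finite exactly when $D<\infty$. In view of Theorem~\ref{th:main} we may assume that $D$ and $r$ are finite. We must show that $\delta:=\delta(r,m)$ vanishes exactly under the stated conditions. The containment also gives $c:=r-a_1\ge0$. Let $V_i$ be the map attached to the arrow ending at $\pi_i$.

Suppose $\delta=0$. A $c$-dimensional subspace of $\ker V_1$ shows that $(c,l)\prec(r,m)$, where $l_{\pi_1}=0$ and $l_\pi=\min(m_\pi,N_\pi c)$ otherwise. The inequality $f(c,l)\le0$ is \eqref{R1}.

Next let $a_2+a_3>r$ and $t=2r-a_1-a_2-a_3>0$; then $t<a_3$. For generic $V$, the kernels of $V_1,V_2,V_3$ intersect pairwise trivially, and their dimensions add up to $r+t$. So there is a $t$-dimensional space of triples $(x_1,x_2,x_3)$ with $x_i\in\ker V_i$ and $x_1+x_2+x_3=0$. Their entries span a space of dimension $2t$ that meets each $\ker V_i$ in dimension at least $t$. Hence $(2t,l)\prec(r,m)$, where $l_{\pi_i}=t$ for $i\le3$ and $l_\pi=m_\pi$ otherwise. The inequality $4t^2\le|l|^2$ is \eqref{R2}.

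Conversely, assume the conditions. If $m_\pi\ge r$ for some $\pi$, take one $V_a$ injective and the others zero; this gives $\delta=0$. So let $m_\pi<r$ for all $\pi$. By Theorem~\ref{th:defect}, $\delta=F(k)$ for a pair $(k,l)\prec(r,m)$ obeying \eqref{half}, where
$$
F(x)=r^2-D-(r-x)^2+\sum\nolimits_\pi\bigl(m_\pi-\tfrac12N_\pi x\bigr)_+^2 .
$$
A surjective $V_1$ shows that $k-c\le l_{\pi_1}\le k/2$. Thus $k\le b:=\min(r,2c)$, and it suffices to prove $F\le0$ on $[0,b]$.

We have $F(0)=0$. If $2c\le r$, then $F(b)\le0$ is precisely \eqref{R1}. If $r<2c$, then $a_1<r/2$, so all terms of the sum vanish at $b=r$ and $F(b)=r^2-D\le0$.

Suppose that the maximum of $F$ on $[0,b]$ is positive, and let $x\in(0,b)$ be the largest point where it is attained. Put $u_\pi=m_\pi-N_\pi x/2$ and $S=\{\pi\mid u_\pi>0\}$. The function $F$ is of class $C^1$, and $F'(x)=0$ means
\begin{equation}\label{critical}
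\sum\nolimits_{\pi\in S}N_\pi u_\pi=2(r-x).
\end{equation}
Immediately to the right of $x$, $F$ is a quadratic with second derivative $\frac12\sum_{\pi\in S}N_\pi^2-2$, and this must be negative. So $S$ has at most three elements, all with $N_\pi=1$. For these, $u_\pi\le a_1-x/2<r-x$, because $x<2c$. Now \eqref{critical} forces $S=\{\pi_1,\pi_2,\pi_3\}$ and $u_{\pi_2}+u_{\pi_3}>r-x$, that is, $a_2+a_3>r$. It also gives $x=2t$ with $t=2r-a_1-a_2-a_3$. Substituting, we find
$$
F(x)=t^2-(D-a_1^2-a_2^2-a_3^2)\le0
$$
by \eqref{R2}, a contradiction.
\end{proof}

\begin{example}
If $G$ is compact and $H=\{e\}$, then $N_\pi=\dim\pi$, and the containment reads $m_\pi\le r\dim\pi$. Consider phase shifts of four qubits, where $G=\mathbb T$ and the multiplicities are $1,4,6,4,1$. The containment and the bound $r^2\le70$ of \cite{Dariano} allow the ranks $6$, $7$ and $8$. For $r=8$ the left side of \eqref{R1} is $72$. The ranks of the extremals are exactly $6$ and $7$.

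Condition \eqref{R2} cannot be omitted. For three characters of multiplicity $3$, the rank $5$ satisfies \eqref{R1} and violates \eqref{R2}.
\end{example}

The second case includes all multiplicity free representations $U$. The condition then takes the form familiar from Hall's marriage theorem.

\begin{proposition}
Suppose that $m_\pi\le1$ whenever $N_{\pi\eta}=1$ for some $U$-finite $\eta$ with $r_\eta>0$. Then $\sigma$ is admissible if and only if
\begin{equation}\label{Hall}
\sum_{\eta\in A}r_\eta^2\le\sum_{\pi\in\partial A}m_\pi^2
\end{equation}
for every finite set $A$ of $U$-finite classes.
\end{proposition}

\begin{proof}
Necessity is clear. Assume \eqref{Hall} and fix $A$; we may suppose that $r_\eta>0$ on $A$. For $\pi\in\partial A$ with $m_\pi\ge2$ put $\theta_\pi(y)=m_\pi^2-(m_\pi-y/2)_+^2$. If $m_\pi=1$, put $\theta_\pi(0)=0$ and $\theta_\pi(y)=1$ for $y>0$. The numbers $l_\pi$ in \eqref{half} are integers, so $\delta(r_A,m_A)$ is a value of
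$$
F(k)=\sum_{\eta\in A}k_\eta(2r_\eta-k_\eta)-\sum_{\pi\in\partial A}\theta_\pi((Nk)_\pi)
$$
on the real box $0\le k\le r_A$.

Vary one coordinate $k_\eta$. As long as some neighbor $\pi$ of $\eta$ has $m_\pi\ge2$ and $(Nk)_\pi<2m_\pi$, the function $F$ is convex, because $N_{\pi\eta}\ge2$. Beyond this initial interval, and for $k_\eta>0$, it is nondecreasing. So the maximum over $k_\eta$ is attained at an endpoint. It therefore suffices to show $F(k)\le0$ when $k=r$ on a subset $A'\subseteq A$ and $k=0$ elsewhere.

Call $\pi$ unsaturated if $m_\pi\ge2$ and $(Nk)_\pi<2m_\pi$. For such $\pi$,
$$
\theta_\pi((Nk)_\pi)\ge\tfrac14(Nk)_\pi^2\ge\sum_{\eta\in A',\,N_{\pi\eta}>0}r_\eta^2 .
$$
Let $A''$ consist of the $\eta\in A'$ with no unsaturated neighbor. Each $\pi\in\partial A''$ has $\theta_\pi((Nk)_\pi)=m_\pi^2$. Adding the above inequalities to \eqref{Hall} for $A''$ gives $F(k)\le0$.
\end{proof}

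\subsection{Relation to Horn's problem}

One may ask for a similarly short criterion for all pairs $(G,H)$. We show that it would also have to decide the nonvanishing of every Littlewood--Richardson coefficient $c_{\alpha\beta}^\gamma$. In this subsection $|\alpha|$ is the size of a partition $\alpha$ and $s_\alpha$ is its Schur function. We use two known results.

The first is the theorem of Klyachko and Knutson--Tao; see \cite{Fulton}. There is a family of triples $(I,J,K)$ of finite sets of positive integers, of equal cardinality, with the following property. Partitions with at most $d$ rows and $|\gamma|=|\alpha|+|\beta|$ have $c_{\alpha\beta}^\gamma\ne0$ if and only if
\begin{equation}\label{Horn}
\sum\nolimits_{i\in K}\gamma_i\le\sum\nolimits_{i\in I}\alpha_i+\sum\nolimits_{i\in J}\beta_i
\end{equation}
for all triples of the family contained in $\{1,\dots,d\}$. In particular, the triples of partitions with nonzero coefficient are closed under addition.

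The second is a transversality criterion; see \cite{Belkale} and \cite[Section~2.2]{PuSo}. For a Young diagram $\kappa$ in the $n\times n$ square and $g,g'\in GL_n$, put
$$
T_\kappa(g,g')=\{B\in M_n\mid (gB(g')^T)_{ij}=0\text{ for all }(i,j)\in\kappa\}.
$$
Let $\kappa^1,\dots,\kappa^p$ be such diagrams, of total size $n^2$. The product of their Schubert classes in the Grassmannian $\mathrm{Gr}(n,2n)$ is nonzero if and only if $\bigcap_iT_{\kappa^i}(g_i,g'_i)=0$ for generic $g_i,g_i'$.

\begin{proposition}
From any partitions $\alpha,\beta,\gamma$ with $|\gamma|=|\alpha|+|\beta|$ one can explicitly construct a compact connected Lie group $G$, a torus $H\subseteq G$ and finite dimensional representations $U$ and $\sigma$ such that $\sigma$ is an extremal type if and only if $c_{\alpha\beta}^\gamma\ne0$.
\end{proposition}

\begin{proof}
We first pass to self-conjugate partitions. Let the given partitions have at most $d\ge1$ rows. Put $t=2d^2+1$, and let $\omega$ be the $d\times d$ square. Form $\alpha^+$ by attaching $t\alpha$ to the right of $\omega$ and the conjugate of $t\alpha$ below it. Form $\beta^+$ in the same way, and $\gamma^+$ likewise from the $2d\times2d$ square. We claim that $c_{\alpha\beta}^\gamma\ne0$ if and only if $s_{\gamma^+}$ occurs in $s_{\alpha^+}s_{\beta^+}s_\omega^2$.

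The $2d\times2d$ square occurs in $s_\omega^4$, and occurrence is preserved by addition and by conjugation. If $c_{\alpha\beta}^\gamma\ne0$, add $(t\alpha,t\beta,\emptyset,\emptyset;t\gamma)$, conjugate, and add it again. This proves one direction. Conversely, suppose that $s_{\gamma^+}$ occurs in $s_\nu s_\omega^2$ for some $s_\nu$ occurring in $s_{\alpha^+}s_{\beta^+}$. Then $\gamma^+_i\le\nu_i+2d$, so $t\gamma_i\le\nu_i$ for $i\le d$. Apply \eqref{Horn} to $(\alpha^+,\beta^+,\nu)$, with a triple contained in $\{1,\dots,d\}$, and divide by $t$. We obtain \eqref{Horn} for $(\alpha,\beta,\gamma)$ up to an error of at most $2d^2/t<1$. Both sides are integers, so the claim follows.

Choose $n$ larger than all parts of $\alpha^+,\beta^+,\gamma^+$. Let $\kappa^1,\dots,\kappa^5$ be $\alpha^+,\beta^+,\omega,\omega$ and the rotated complement of $\gamma^+$ in the $n\times n$ square. These diagrams are nonempty and self-conjugate, and their total size is $n^2$. By the claim, their Schubert product is nonzero exactly when $c_{\alpha\beta}^\gamma\ne0$.

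For a nonempty self-conjugate $\kappa$, let $\kappa^\flat$ be its rotated complement in the square of side $\kappa_1$. It is self-conjugate, with a shorter first row. Iterate until the diagram is empty, and let $x_1>\dots>x_s$ be the lengths of the first rows of $\kappa,\kappa^\flat,\dots$. Take a vertex $\eta_0$ with $r_{\eta_0}=n$. For each of the five diagrams attach to $\eta_0$ a path with single arrows, whose vertices are alternately of kind $\pi$ and of kind $\eta$ and carry the multiplicities $x_1,\dots,x_s$. This defines $N$, $r$ and $m$, and we have $m\le Nr$.

Consider one path, with all maps of full rank. Change bases starting from its far end, independently for $V$ and $V'$. We can make each surjection the projection onto the first coordinates, and each injection the inclusion as the last coordinates. Let $g,g'$ be the resulting changes of basis at $\eta_0$; any $g,g'$ can occur. Denote the unknown matrices along the path by $B_0,B_2,\dots$. The first equation says that the upper left $x_1\times x_1$ block of $gB_0(g')^T$ equals $-B_2$ in its lower right $x_2\times x_2$ corner and vanishes elsewhere. The next equation relates $B_2$ to $B_4$ in the same way, and so on. By induction, the solutions are determined by $B_0$, which ranges over $T_\kappa(g,g')$. Hence
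$$
\ker\Psi_{V,V'}\cong\bigcap\nolimits_{i=1}^5T_{\kappa^i}(g_i,g_i'),
$$
and $\delta(r,m)=0$ if and only if $c_{\alpha\beta}^\gamma\ne0$.

It remains to realize $N$. Let $H$ be a torus whose coordinate characters are labeled by the vertices $\eta$. For each vertex $\pi$, let $\rho_\pi:H\to\mathrm U(d_\pi)$ be the direct sum of the adjacent characters. Embed $H$ in $G=H\times\prod_\pi\mathrm U(d_\pi)$ by $h\mapsto(h,(\rho_\pi(h))_\pi)$. The defining representations of the factors $\mathrm U(d_\pi)$ are inequivalent irreducible representations of $G$, and their restrictions to $H$ have the multiplicities $N_{\pi\eta}$. Take $U$ and $\sigma$ with multiplicities $m$ and $r$, and apply Theorem~\ref{th:main}.
\end{proof}

\end{document}
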